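\documentclass[a4paper,oneside,11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{theointro}{Theorem}
\newtheorem*{question}{Question}
\newtheorem*{defintro}{Definition}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\cale}{\mathcal{E}}

\title{A short proof of the rigidity of twist-rich subgroups of $\Out(F_N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $N\ge 4$. Hensel, Horbez and Wade showed that a twist-rich subgroup of $\Out(F_N)$, such as the Torelli subgroup or a subgroup of finite index, embeds in $\Out(F_N)$ only by conjugation. We give a short proof of this theorem. We quote one earlier result of Horbez and Wade on direct products of free groups, which the original proof also requires. The rest uses only normal forms and standard facts about actions on trees. In particular no rigidity theorem for a graph is needed: we show that an embedding induces a map on oriented free splittings which commutes with Nielsen moves.
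\end{abstract}

\section*{Introduction}

The question behind this paper is the following.

\begin{question}
Let $\mathrm{IA}_N\subseteq\Out(F_N)$ be the Torelli subgroup, which consists of the outer automorphisms acting trivially on $H_1(F_N;\mathbb{Z})$. Apart from conjugating the inclusion, is there any way of embedding $\mathrm{IA}_N$ in $\Out(F_N)$?
\end{question}

Hensel, Horbez and Wade \cite{HHW} showed that there is none when $N\ge 4$, and that the same is true of every subgroup with enough twists. Our purpose is to give a much shorter proof of their theorem, in its full generality.

The first results of this kind are due to Khramtsov \cite{Khr} and to Bridson and Vogtmann \cite{BV00}, who showed that $\Out(F_N)$ has only inner automorphisms for $N\ge 3$. Farb and Handel \cite{FH} then dealt with embeddings of finite-index subgroups for $N\ge 4$. Horbez and Wade \cite{HW}, following a suggestion of Bridson, used direct products of free groups to compute the abstract commensurators of many subgroups of infinite index, and \cite{HHW} passes from commensurations to arbitrary embeddings. Since then, Bridson and Wade have classified the direct products with the largest possible number of factors \cite{BW}, and have applied this to commensurations of $\Aut(F_N)$ \cite{BW2}.

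The class of subgroups introduced in \cite{HHW} can be described with bases as follows.

\begin{defintro}[Twist-rich subgroups]
A subgroup $\Gamma\subseteq\Out(F_N)$ is \emph{twist-rich} if the following holds for every basis $(x_1,\dots,x_N)$ of $F_N$ and every $k\in\{1,\dots,N-2\}$. Let $G=\langle x_{k+1},\dots,x_N\rangle$, and consider the elements $w\in G$ for which $\Gamma$ contains the outer class of
\[ x_1\mapsto x_1w,\qquad x_i\mapsto x_i\quad (i\neq 1). \]
Then these elements form a nonabelian subgroup of $G$, which lies in no proper free factor of $G$.
\end{defintro}

These automorphisms are the twists about one half-edge of a rose with $k$ petals and vertex group $G$, and all half-edges of all roses with nonabelian vertex group arise in this way. So this is the condition of \cite{HHW}, except that we do not ask $\Gamma$ to act trivially on homology modulo $3$. The examples given there include $\mathrm{IA}_N$, the other terms of the Andreadakis--Johnson filtration, and all finite-index subgroups of $\Out(F_N)$.

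\begin{theointro}[{\cite[Theorem~1]{HHW}}]\label{theo:main}
Let $N\ge 4$, let $\Gamma\subseteq\Out(F_N)$ be twist-rich, and let $f:\Gamma\to\Out(F_N)$ be an injective homomorphism. Then there is a unique $\Psi\in\Out(F_N)$ such that $f(\gamma)=\Psi\gamma\Psi^{-1}$ for all $\gamma\in\Gamma$.
\end{theointro}

For the consequences concerning commensurators and the co-Hopf property we refer to \cite{HHW}. That paper also contains a separate theorem in rank $3$, under a different hypothesis, which we do not consider.

\paragraph*{About the proof.}
The proof in \cite{HHW} has two halves. One recognizes stabilizers of nonseparating splittings algebraically, by means of relative free factor graphs, the canonical splittings of Guirardel and Horbez, JSJ decompositions and Whitehead graphs. The other shows that injective self-maps of a certain graph of splittings are automorphisms, and then invokes a rigidity theorem for this graph, which rests on the rigidity of Outer space \cite{BV01}.

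We replace both halves by keeping track of twists, instead of stabilizers, and of \emph{oriented} splittings. A normal form computation shows that any nonabelian group of twists about a half-edge determines that half-edge. Consequently it is enough to know that $f$ sends a few twists to twists, and this yields an $f$-equivariant map $\theta$ on oriented nonseparating splittings. Twists also detect which half-edges of a splitting end at a vertex with nonabelian group. Counting the remaining half-edges shows that $\theta$ preserves the trivalent vertex that appears during a Nielsen move. So $\theta$ commutes with Nielsen moves, and is therefore induced by an automorphism of $F_N$.

The one deep result we quote is \cite[Theorem~6.1]{HW} (Theorem~\ref{theo:hw} below), whose proof does use relative free factor graphs. It predates \cite{HHW} and is an input there as well. No statement proved in \cite{HHW} is used.

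Several ideas are borrowed. The use of maximal direct products, and of the two commuting groups of twists of a nonseparating splitting, comes from \cite{HW,HHW}. Proposition~\ref{prop:products} is a weak form of the classification in \cite{BW}, whose proof also starts from Theorem~\ref{theo:hw}; we include a direct argument, which is short because we may shrink the factors. Lemma~\ref{lemma:vertex} is in the spirit of Levitt's description of stabilizers of splittings \cite{Lev}. Blow-ups of roses are taken from \cite{CV}, and passing from rose to rose by Nielsen moves appears in \cite{BV01,HHW}. The deduction of rigidity from an equivariant map goes back to Ivanov \cite{Iva}.

\paragraph*{Organization of the paper.}
Section~\ref{sec:background} fixes notation and states the results we quote. Section~\ref{sec:twists} contains two lemmas on twists, and Section~\ref{sec:products} locates twists inside maximal direct products. The map $\theta$ is built in Section~\ref{sec:theta}, and Theorem~\ref{theo:main} is proved in Section~\ref{sec:nielsen}.

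\section{Background}\label{sec:background}

\emph{In this section we fix our conventions on free splittings and twists, and state the two theorems that we quote. Until the end of Section~\ref{sec:products} we only assume that $N\ge 3$.}

\subsection{Free splittings}

We use the following facts without comment. Free factors are malnormal. A nonabelian subgroup of a free group has trivial centralizer. In a nonabelian free group, nontrivial normal subgroups are nonabelian, and any two of them intersect nontrivially.

A \emph{free splitting} is a minimal action of $F_N$ on a simplicial tree $U$ with trivial edge stabilizers, in which all vertices have valence at least $3$. Splittings are considered up to equivariant isomorphism. Two of them are \emph{compatible} if they are collapses of a common free splitting. Each edge of the finite graph $U/F_N$ defines a one-edge splitting, by collapsing all the other edges.

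\begin{theo}[{Scott--Swarup \cite[Theorem~2.5]{SS}; for this formulation see \cite[Theorem~1.3]{HW2}}]\label{theo:ss}
Distinct edges of $U/F_N$ define distinct one-edge splittings. Any $k$ distinct, pairwise compatible one-edge free splittings are defined by the edges of a unique $k$-edge free splitting.
\end{theo}

We therefore identify edges of $U/F_N$ with one-edge splittings.

\begin{lemma}\label{lemma:trees}
\begin{enumerate}
\item Let $Z$ be a subtree of a free splitting $U$ with $gZ\cap Z=\emptyset$ for all $g\neq 1$. Then at least three edges leave $Z$, and more than three do unless $Z$ is a single vertex.
\item If every element of a subgroup $H\subseteq F_N$ is conjugate into a proper free factor $B$, then $H$ is conjugate into $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tree $Z$ embeds in $U/F_N$, so it has a finite number $k$ of vertices, and at least $3k-2(k-1)=k+2$ edges leave it. For the second assertion, take a free splitting in which $B$ is the stabilizer of a vertex $p$. Each nontrivial element of $H$ fixes a unique vertex, which lies in the orbit of $p$. If two such elements fixed different vertices, their product would be hyperbolic.
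\end{proof}

Let $\cale$ be the set of one-edge nonseparating free splittings with an orientation of the edge, and write $\bar e$ for $e\in\cale$ with the opposite orientation. Bases $X=(x_1,\dots,x_N)$ are ordered, and the \emph{letters} of $X$ are the elements $x_i^{\pm1}$. We set
\[ \Lambda_X=\{x_1^{\pm1},\dots,x_{N-2}^{\pm1}\},\qquad B_X=\langle x_{N-1},x_N\rangle. \]
The Cayley tree $R_X$ is a free splitting whose quotient is a rose. Each letter $x$ labels an oriented petal $e_X(x)\in\cale$, also written $e(x)$. The vertex group of the splitting $e(x)$ is the subgroup $A_x$ generated by the letters other than $x^{\pm1}$. Every element of $\cale$ has the form $e_X(x_1)$.

The group $\Out(F_N)$ acts on $\cale$ by $[\phi]\cdot e_X(x)=e_{\phi(X)}(\phi(x))$. This action is faithful. Indeed, if $[\phi]$ fixes every $e_X(x_i)$, then by Theorem~\ref{theo:ss} the labelled trees $R_X$ and $R_{\phi(X)}$ are equivariantly isomorphic, so $\phi$ is inner.

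\subsection{Twists}

Let $x$ be a letter of $X$, and put $A=A_x$ and $e=e_X(x)$. For $w\in A$, the \emph{twist} $\tau_{x,w}$ is the automorphism which is the identity on $A$ and sends $x$ to $xw$. Thus $\tau_{x^{-1},w}$ sends $x$ to $w^{-1}x$. For a subgroup $W\subseteq A$, let $T_x(W)\subseteq\Out(F_N)$ be the image of $\{\tau_{x,w}: w\in W\}$, and let $T_x=T_x(A)$.

As $A$ is nonabelian, an outer class contains at most one automorphism which is the identity on $A$. Hence $T_x(W)\cong W$, and the commuting groups $T_x$ and $T_{x^{-1}}$ intersect trivially. The $2N-4$ groups $T_y(B_X)$ with $y\in\Lambda_X$ generate their direct product, which fixes $e(z)$ for every $z\in\Lambda_X$.

We have $e_Y(y)=e$ exactly when, after conjugating $Y$, we have $A_y=A$ and $y=u^{-1}xv$ with $u,v\in A$. In this case
\begin{equation}\label{eq:change}
\tau_{y,w}=\tau_{x,vwv^{-1}}\qquad\text{and}\qquad \tau_{y^{-1},w}=\tau_{x^{-1},uwu^{-1}}.
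\end{equation}
So $T_x$ depends only on $e$, and we also denote it by $T_e$. We have $\Phi T_e\Phi^{-1}=T_{\Phi e}$ for all $\Phi\in\Out(F_N)$. It also follows that every $\Phi\in\Stab(e)$ has a representative $\phi$ such that
\begin{equation}\label{eq:stab}
\phi(A)=A\qquad\text{and}\qquad \phi(x)=u^{-1}xv\quad\text{with } u,v\in A.
\end{equation}
This representative is unique up to conjugations by elements of $A$, so restriction gives a homomorphism $\Stab(e)\to\Out(A)$.

\begin{lemma}\label{lemma:centralize}
Let $\Phi,\phi,u,v$ be as in \eqref{eq:stab}, and let $W\subseteq A$ be nonabelian.
\begin{enumerate}
\item If $\Phi$ centralizes $T_x(W)$, then $v\phi(w)v^{-1}=w$ for all $w\in W$. If moreover $\phi$ is the identity on $W$, then $v=1$. The same holds with $T_{x^{-1}}(W)$ and $u$ in place of $T_x(W)$ and $v$.
\item The groups $\Stab(e)/T_{\bar e}$ and $\Stab(e)/T_e$ embed in $\Aut(F_{N-1})$.
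\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:change}, since $\phi\tau_{x,w}\phi^{-1}=\tau_{\phi(x),\phi(w)}$. If $\Phi$ centralizes $T_e$, then $\phi|_A$ is inner. We may then take $\phi$ to be the identity on $A$, so that $v=1$ and $\Phi\in T_{\bar e}$. Thus $T_{\bar e}$ is the kernel of the conjugation action of $\Stab(e)$ on $T_e\cong F_{N-1}$, and the roles of $e$ and $\bar e$ are symmetric.
\end{proof}

\subsection{Direct products of free groups}

\begin{theo}[{Horbez--Wade \cite[Theorem~6.1]{HW}}]\label{theo:hw}
\begin{enumerate}
\item For $n\ge 2$, the group $\Aut(F_n)$ contains no direct product of $2n-2$ nonabelian free groups.
\item For $N\ge 3$, a direct product of $2N-4$ nonabelian free groups in $\Out(F_N)$ has a finite-index subgroup which fixes a one-edge nonseparating free splitting.
\end{enumerate}
\end{theo}

\section{Reading a splitting from its twists}\label{sec:twists}

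\emph{In this section we show that a nonabelian subgroup of $T_e$ determines $e$, and that $T_e$ sees the vertex group at which $e$ ends in any refinement.}

\begin{lemma}\label{lemma:determine}
Let $e=e_X(x)$ and $A=A_x$, and let $W\subseteq A$ be nonabelian.
\begin{enumerate}
\item If $T_x(W)$ fixes the conjugacy class of $g\in F_N$, then $g$ is conjugate into $A$.
\item If $T_x(W)\subseteq T_d$ with $d\in\cale$, then $d=e$. In particular, every outer automorphism that centralizes $T_x(W)$ fixes $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a word $a_0z_1a_1\cdots z_ma_m$ with $z_i\in\{x,x^{-1}\}$ and $a_i\in A$, which is reduced in the sense that $a_i\neq 1$ whenever $z_{i+1}=z_i^{-1}$. Its image under $\tau_{x,w}$ is a reduced word with the same $z_i$. A syllable $a$ lying between $x$ and $x$ becomes $wa$, and a syllable $a\neq 1$ lying between $x$ and $x^{-1}$ becomes $waw^{-1}$. As $W$ is nonabelian, in both cases
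\begin{equation}\label{eq:infinite}
\text{the new syllable takes infinitely many values as $w$ ranges over $W$.}
\end{equation}
The same applies to cyclic words.

Suppose that $g$ is not conjugate into $A$. After possibly inverting $g$, its reduced cyclic word contains $x$. This word is unique up to cyclic permutation, so by \eqref{eq:infinite} the conjugacy class of $g$ is not fixed by $T_x(W)$.

Now suppose that $T_x(W)\subseteq T_d$, and write $d=e_Y(y)$. By the first assertion and Lemma~\ref{lemma:trees}(2), each of $A$ and $A_y$ is conjugate into the other. By malnormality, we may conjugate $Y$ so that $A_y=A$. For $w\in W$ the automorphism $\tau_{x,w}$ is then of the form $\tau_{y,w'}$, so it sends $y$ into $yA$. Writing $y=a_0z_1a_1\cdots z_ma_m$ in reduced form, this says that $a_0,\dots,a_{m-1}$ are unchanged. Hence $z_1=x$, as otherwise $a_0$ would become $a_0w^{-1}$, and then $m=1$ by \eqref{eq:infinite}. So $y\in AxA$ and $d=e$. Finally, if $\Phi$ centralizes $T_x(W)$, then $T_x(W)\subseteq T_{\Phi e}$.
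\end{proof}

\begin{lemma}\label{lemma:vertex}
Let $U$ be a free splitting, and let $e\in\cale$ be an oriented edge of $U/F_N$. One can write $e=e_X(x)$ in such a way that the vertex group at which $e$ ends is represented by a free factor $G$ of $A_x$, and $T_x(G)$ is exactly the set of elements of $T_e$ which fix every edge of $U/F_N$.
\end{lemma}

\begin{proof}
Lift $e$ to an oriented edge $\varepsilon$ of $U$, with terminal vertex $p$, and let $G$ be the stabilizer of $p$. Remove from $U$ the open edges in the orbit of $\varepsilon$. Let $S$ be the component that contains $p$, and let $A$ be its stabilizer, so that $G$ is a free factor of $A$. As $e$ is nonseparating, some translate $x\varepsilon$ starts at a vertex $q\in S$. Then $F_N=A\ast\langle x\rangle$ and $e=e(x)$. The edges that leave $S$ are the $A$-translates of $\varepsilon$ and of $x\varepsilon$.

Let $w\in A$ and $\tau=\tau_{x,w}$. If $w\in G$, then $\tau(x)p=xp$. The rule $gz\mapsto\tau(g)z$, for $g\in F_N$ and $z\in S\cup x\varepsilon$, therefore defines an automorphism of $U$ which realizes $\tau$ and preserves every orbit of edges. So $\tau$ fixes every edge of $U/F_N$.

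Conversely, if $\tau$ fixes every edge, then it fixes $U$ by Theorem~\ref{theo:ss}, so it preserves translation lengths in $U$. For $a\in A$, the path $[p,aq]\cup ax\varepsilon$ is a fundamental domain for the axis of $ax$, whose translation length is thus $d(p,aq)+1$. Since $\tau(ax)$ is conjugate to $wax$, we get
\[ d(p,aq)=d(p,waq)=d(w^{-1}p,aq)\qquad\text{for all } a\in A. \]
A point on a segment of a tree is determined by its distances to the two endpoints. So to conclude that $w\in G$, it suffices to show that $p$ lies in the convex hull $S_0$ of $Aq$.

Suppose it does not. The vertices of $S$ outside $S_0$ span a forest; let $Z$ be its component containing $p$. A single edge joins $Z$ to $S_0$, so $Z$ has trivial stabilizer and is disjoint from its translates. Thus $Z$ contains no other point of $Ap$, and it contains no point of $Aq$. The only edges that leave $Z$ are therefore $\varepsilon$ and the edge to $S_0$, which contradicts Lemma~\ref{lemma:trees}(1).
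\end{proof}

\section{Twists in maximal direct products}\label{sec:products}

\emph{In this section we show that a direct product of $2N-4$ nonabelian free groups becomes a standard product of twist groups once its factors are shrunk. Much more precise information can be found in \cite{BW}.}

\begin{prop}\label{prop:products}
Let $N\ge 3$, and let $D=D_1\times\dots\times D_{2N-4}\subseteq\Out(F_N)$ be a direct product of nonabelian free groups. Then there are a basis $X$ and an enumeration $y_1,\dots,y_{2N-4}$ of $\Lambda_X$ such that $D_i\cap T_{y_i}(B_X)$ is nonabelian for every $i$.
\end{prop}

\begin{proof}
We argue by induction on $N$, and we are free to replace each $D_i$ by a nonabelian subgroup. By Theorem~\ref{theo:hw}(2), we may thus assume that $D$ fixes some $e=e(x)\in\cale$. Let $A=A_x$.

By Lemma~\ref{lemma:centralize}(2) and Theorem~\ref{theo:hw}(1), the normal subgroup $D\cap T_e$ of $D$ is nontrivial. A nontrivial element of it fails to commute with some factor $D_i$. Taking commutators shows that $D_i\cap T_e$ is a nontrivial normal subgroup of $D_i$, hence nonabelian. In the same way some $D_j\cap T_{\bar e}$ is nontrivial and normal in $D_j$, and $j\neq i$ because $T_e\cap T_{\bar e}=1$. After reordering and shrinking the factors, we have
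\[ D_1=T_x(W)\qquad\text{and}\qquad D_2=T_{x^{-1}}(W') \]
with $W,W'\subseteq A$ nonabelian. If $N=3$, we are done.

Let $N\ge 4$. The group $E=D_3\times\dots\times D_{2N-4}$ centralizes $D_1$ and $D_2$. It embeds in $\Out(A)$: an element of the kernel has a representative \eqref{eq:stab} which is the identity on $A$, and then $u=v=1$ by Lemma~\ref{lemma:centralize}(1). By induction, and after shrinking again, there are a basis $(x_2,\dots,x_N)$ of $A$ and an enumeration $y_3,\dots,y_{2N-4}$ of $x_2^{\pm1},\dots,x_{N-2}^{\pm1}$ such that, for $i\ge 3$, the image of $D_i$ in $\Out(A)$ lies in $T_{y_i}(B)$, where $B=\langle x_{N-1},x_N\rangle$.

By Lemma~\ref{lemma:centralize}(1), the image of $E$ fixes the $A$-conjugacy class of every element of $W$ and of $W'$. Lemma~\ref{lemma:determine}(1), applied in $A$, shows that the cyclic reductions of these elements involve none of $x_2,\dots,x_{N-2}$. By Lemma~\ref{lemma:trees}(2), there are $a,b\in A$ with $W\subseteq aBa^{-1}$ and $W'\subseteq bBb^{-1}$. Put $x_1=b^{-1}xa$ and $X=(x_1,\dots,x_N)$. By \eqref{eq:change} we have $D_1\subseteq T_{x_1}(B)$ and $D_2\subseteq T_{x_1^{-1}}(B)$.

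Finally, an element of $D_i$ with $i\ge 3$ has a representative $\phi$ which agrees on $A$ with some $\tau_{y_i,w}$, where $w\in B$. This $\phi$ is the identity on $B$, so Lemma~\ref{lemma:centralize}(1) gives $\phi(x_1)=x_1$. Hence $D_i\subseteq T_{y_i}(B)$ in $\Out(F_N)$.
\end{proof}

\section{From embeddings to maps on oriented splittings}\label{sec:theta}

\emph{From now on $N\ge 4$, and $\Gamma$ and $f$ are as in Theorem~\ref{theo:main}. In this section we show that $f$ induces a map on $\cale$.}

\begin{prop}\label{prop:theta}
There is a map $\theta:\cale\to\cale$ with the following properties.
\begin{enumerate}
\item For all $e\in\cale$ and $\gamma\in\Gamma$, we have $\theta(\bar e)=\overline{\theta(e)}$ and $\theta(\gamma e)=f(\gamma)\theta(e)$.
\item For every basis $X$ there is a basis $X'$ with $\theta(e_X(x_i))=e_{X'}(x'_i)$ for $1\le i\le N-2$.
\item For every basis $X$ and every $x\in\Lambda_X$, some nonabelian subgroup of $\Gamma\cap T_x(B_X)$ is sent by $f$ into $T_{\theta(e_X(x))}$.
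\end{enumerate}
\end{prop}

We write $K_e=\Gamma\cap T_e$ and $K_x=\Gamma\cap T_x$. By twist-richness, these are nonabelian free groups.

\begin{lemma}\label{lemma:normal}
Let $x,y$ be letters of a basis, with $y\neq x^{\pm1}$. Then no nontrivial normal subgroup of $K_x$ fixes $e(y)$.
\end{lemma}

\begin{proof}
If $\tau_{x,w}$ fixes $e(y)$, it sends $A_y$ to a conjugate. As it is the identity on $A_x\cap A_y$, it preserves $A_y$ by malnormality, so $w\in A_x\cap A_y$. A subgroup of $K_x$ that fixes $e(y)$ therefore lies in the proper free factor $T_x(A_x\cap A_y)$ of $T_x$. If this subgroup were nontrivial and normal, then by malnormality $K_x$ would lie in the same free factor, contrary to twist-richness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
Fix a basis $X$. The groups $\Gamma\cap T_x(B_X)$ with $x\in\Lambda_X$ form a direct product of $2N-4$ nonabelian free groups. Apply Proposition~\ref{prop:products} to its image under $f$. We obtain a basis $X'$, a bijection $\sigma:\Lambda_X\to\Lambda_{X'}$, and nonabelian subgroups $C_x\subseteq\Gamma\cap T_x(B_X)$ such that $f(C_x)\subseteq T_{\sigma(x)}$.

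Since $K_{x^{-1}}$ centralizes $C_x$, Lemma~\ref{lemma:determine}(2) shows that $f(K_{x^{-1}})$ fixes $e(\sigma(x))$, and hence normalizes $T_{\sigma(x)^{-1}}$. Therefore
\[ L_x:=K_{x^{-1}}\cap f^{-1}\big(T_{\sigma(x)^{-1}}\big) \]
is a normal subgroup of $K_{x^{-1}}$.

\smallskip
\noindent\emph{Claim: $\sigma(x^{-1})=\sigma(x)^{-1}$ for all $x\in\Lambda_X$.}
Let $y$ be the letter with $\sigma(y)=\sigma(x)^{-1}$. Then $y\neq x$; suppose that also $y\neq x^{-1}$. The group $C_y$ fixes $e(x)$, so it normalizes $K_{x^{-1}}$. Also $f(C_y)$ lies in $T_{\sigma(x)^{-1}}$, which is normalized by $f(K_{x^{-1}})$. Hence
\[ [C_y,K_{x^{-1}}]\subseteq L_x. \]
By Lemma~\ref{lemma:normal} the group $K_{x^{-1}}$ does not fix $e(y)$, so by Lemma~\ref{lemma:determine}(2) it does not centralize $C_y$. Thus $L_x\neq 1$. By symmetry $L_y\neq 1$, so $L_y$ is a nonabelian subgroup of $T_{y^{-1}}$. Now $f(L_x)\subseteq T_{\sigma(x)^{-1}}$ and $f(L_y)\subseteq T_{\sigma(x)}$ commute. As $f$ is injective, $L_x$ centralizes $L_y$, and so it fixes $e(y)$ by Lemma~\ref{lemma:determine}(2). This contradicts Lemma~\ref{lemma:normal} and proves the claim.

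\smallskip
By the claim, $L_{x^{-1}}$ contains $C_x$. So for $e=e_X(x)$ and $e'=e_{X'}(\sigma(x))$,
\begin{equation}\label{eq:theta}
K_e\cap f^{-1}(T_{e'})\ \text{ is a nontrivial normal subgroup of } K_e.
\end{equation}
As $X$ was arbitrary, every $e\in\cale$ admits some $e'$ satisfying \eqref{eq:theta}. If $e''$ also satisfies it, then the two normal subgroups of $K_e$ have nonabelian intersection. So $T_{e'}\cap T_{e''}$ is nonabelian, and $e'=e''$ by Lemma~\ref{lemma:determine}(2). We can therefore define $\theta(e)=e'$.

Conjugating \eqref{eq:theta} by $\gamma\in\Gamma$ gives $\theta(\gamma e)=f(\gamma)\theta(e)$. The other assertions follow from the claim and the formula $\theta(e_X(x))=e_{X'}(\sigma(x))$, after permuting and inverting elements of $X'$.
\end{proof}

\section{Nielsen moves and rigidity}\label{sec:nielsen}

\emph{In this section we show that $\theta$ commutes with Nielsen moves, and we deduce the main theorem.}

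\subsection{Trivalent vertices are preserved.}

Let $x,y$ be letters of a basis $X$, with $y\neq x^{\pm1}$. In the rose $R_X/F_N$, detach the terminal ends of the petals $e(x)$ and $e(y)$ and attach them to a new vertex $o$. Then add an edge $s=s_X(x,y)$ going from $o$ to the old vertex. This defines a free splitting $U_X(x,y)$ with $N+1$ edges, in which the oriented edges ending at $o$ are $e(x)$, $e(y)$ and $\bar s$.

Collapsing $s$ gives back $R_X$. Collapsing $e(y)$ gives $R_Y$, where $Y$ is obtained from $X$ by replacing the letter $x$ with $xy^{-1}$, and
\begin{equation}\label{eq:nielsen}
e_Y(xy^{-1})=e_X(x),\qquad e_Y(y)=s,\qquad e_Y(z)=e_X(z)\quad\text{for } z\neq x^{\pm1},y^{\pm1}.
\end{equation}
Symmetrically, collapsing $e(x)$ gives a rose. So any two edges of $U_X(x,y)/F_N$ are petals of the rose of some basis, and we may order this basis so that they come first. As $N-2\ge 2$, Proposition~\ref{prop:theta}(2) shows that their images under $\theta$ are distinct and compatible as unoriented splittings. By Theorem~\ref{theo:ss}, the images of all $N+1$ edges are the edges of a free splitting, which we denote by $U'_X(x,y)$.

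\begin{lemma}\label{lemma:trivalent}
The quotient graph of $U'_X(x,y)$ has a vertex with trivial group at which exactly three oriented edges end, namely $\theta(e(x))$, $\theta(e(y))$ and $\theta(\bar s)$.
\end{lemma}

\begin{proof}
We may assume that $x=x_1$ and $y=x_2$. Let $V$ be obtained from $U_X(x,y)$ by collapsing $e(x_{N-1})$ and $e(x_N)$, and let $V'$ be obtained from $U'_X(x,y)$ by collapsing their images. The graph $V/F_N$ has two vertices: the vertex $o$, and a vertex with group $B_X$.

Let $d$ be an oriented edge of $V/F_N$ other than $e(x)$, $e(y)$ and $\bar s$, so that $d$ ends at the vertex whose group has rank $2$. By Lemma~\ref{lemma:vertex}, there is a basis $Y$ such that $d=e_Y(y_1)$ and $T_{y_1}(B_Y)$ fixes every edge of $V/F_N$. By parts (3) and (1) of Proposition~\ref{prop:theta}, some nonabelian subgroup of $T_{\theta(d)}$ fixes every edge of $V'/F_N$. Applying Lemma~\ref{lemma:vertex} to $V'$, we see that
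\begin{equation}\label{eq:nonabelian}
\theta(d)\ \text{ ends at a vertex of $V'/F_N$ with nonabelian group.}
\end{equation}

By Proposition~\ref{prop:theta}(2) and Theorem~\ref{theo:ss}, collapsing $\theta(s)$ in $V'$ gives a rose whose vertex group has rank $2$. So the edge $\theta(s)$ contains all vertices of $V'/F_N$, and forms a graph of groups whose fundamental group has rank $2$. By \eqref{eq:nonabelian}, one of its vertex groups is nonabelian. Hence $\theta(s)$ is not a loop, and its other endpoint $o'$ has trivial group. At least three oriented edges end at $o'$, and by \eqref{eq:nonabelian} the only candidates are $\theta(e(x))$, $\theta(e(y))$ and $\theta(\bar s)$.

This proves the statement for $V'$. The preimage in $U'_X(x,y)$ of a lift of $o'$ is a subtree which is disjoint from its translates, and exactly three edges leave it. By Lemma~\ref{lemma:trees}(1), it is a single vertex.
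\end{proof}

\subsection{End of the proof}

We say that a basis $X'$ \emph{matches} a basis $X$ if $\theta(e_X(x_i))=e_{X'}(x'_i)$ for all $i\in\{1,\dots,N\}$. A \emph{Nielsen move} permutes the elements of a basis, inverts one of them, or replaces $x_1$ by $x_1x_2^{-1}$.

\begin{prop}\label{prop:match}
Every basis is matched by some basis. If $X'$ matches $X$ and $\nu$ is a Nielsen move, then $\nu X'$ matches $\nu X$.
\end{prop}

\begin{proof}
Let $R'$ be the $N$-edge splitting whose edges are the $\theta(e_X(x_i))$. For all letters $x,y$ with $y\neq x^{\pm1}$, it is a collapse of $U'_X(x,y)$. By Lemma~\ref{lemma:trivalent}, the oriented edges $\theta(e(x))$ and $\theta(e(y))$ therefore end at the same vertex of $R'/F_N$. It follows that all $2N$ oriented edges end at the same vertex. So $R'/F_N$ is a rose with $N$ petals, its vertex group is trivial, and its petals define a basis that matches $X$.

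Now let $X'$ match $X$. For permutations and inversions the conclusion is clear, as $\theta(\bar e)=\overline{\theta(e)}$. For the last move, let $s=s_X(x_1,x_2)$. Collapsing $\theta(s)$ in $U'_X(x_1,x_2)$ gives $R_{X'}$. By Lemma~\ref{lemma:trivalent}, the edge $\theta(s)$ starts at a trivalent vertex, at which the petals $e_{X'}(x'_1)$ and $e_{X'}(x'_2)$ end. Since all vertex groups are trivial, this describes the blow-up completely: it is $U_{X'}(x'_1,x'_2)$, and $\theta(s)=s_{X'}(x'_1,x'_2)$. We conclude by \eqref{eq:nielsen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Choose a basis $X_0$, and an automorphism $\psi$ such that $\psi(X_0)$ matches $X_0$. By Nielsen's theorem, every basis is obtained from $X_0$ by finitely many Nielsen moves, and these moves commute with $\psi$. So by Proposition~\ref{prop:match}, the basis $\psi(X)$ matches $X$ for every $X$. Writing $\Psi$ for the outer class of $\psi$, this means that $\theta(e)=\Psi e$ for all $e\in\cale$. Proposition~\ref{prop:theta}(1) now reads
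\[ \Psi\gamma e=f(\gamma)\Psi e\qquad\text{for all }\gamma\in\Gamma\text{ and } e\in\cale. \]
As the action on $\cale$ is faithful, $f(\gamma)=\Psi\gamma\Psi^{-1}$.

For uniqueness, an element that centralizes $\Gamma$ centralizes every $K_e$. It thus fixes every $e\in\cale$ by Lemma~\ref{lemma:determine}(2), and is trivial.
\end{proof}

\end{document}
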